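\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Protected Income and Inequality Aversion:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleurbaey and Zambrano (2024) characterize three classes of additively separable social welfare functions by the income they guarantee to an individual when one other person, or two, may become arbitrarily rich. A guaranteed fraction of income identifies the Kolm-Atkinson class, a fixed maximal loss identifies the Kolm-Pollak class, and a guarantee with constant income elasticity identifies a third class. We give one short, self-contained proof of all three results. The existing argument matches two growth rates, invokes Kronecker's density theorem, and extends a formula by continuity. We replace these stages with a count of the integers $2^{m}3^{n}$ and one inequality, which shows that all chords of a certain increasing function have the same slope.
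\end{abstract}

\section{Introduction}

The social welfare functions of Atkinson (1970) and Kolm (1976) are usually singled out by their invariance to a rescaling or a translation of incomes. Fleurbaey and Zambrano (2024), henceforth FZ, obtain them from a different question. If a group starts from equality and social welfare is held constant, how low can one member's income be pushed by enriching the others? They call this floor the protected income. Their main result is that simple requirements on it, in groups of two and of three, characterize the Kolm-Atkinson class with inequality aversion above one, the Kolm-Pollak class, and a new class that protects the poor relatively more.\footnote{These are Propositions 3, 5 and 7 in FZ, and Propositions \ref{KA}, \ref{KP} and \ref{CPIE} below.}

The proof in FZ proceeds in stages. It first describes all the solutions of the two-person requirement, which in logarithms are periodic around a trend. It then compares this trend with the three-person one to show that both correspond to the same coefficient of inequality aversion. Finally, by an argument credited to Tossavainen and Haukkanen (2007), it computes the unknown function on a countable set and extends the formula to all incomes. This last stage rests on Kronecker's theorem, by which the numbers $m+n\log_{2}3$, for $m,n\in\mathbb{Z}$, are dense in $\mathbb{R}$.

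Pairs of functional equations of this kind have a long history (see, e.g., Popoviciu 1936, Matkowski 1995, 2008). The shortest treatment we know is folklore. One subtracts the first trend, leaving a function that is continuous and periodic, hence bounded. One infers that the second trend has disappeared too, so that the function has two periods whose ratio is $\log_{2}3$. By density and continuity it is then constant. This is a compressed form of the same stages, and the density theorem still has to be proved separately.

In this paper we take a more direct route, which an example conveys. Call shortfall the distance from a person's contribution to social welfare to its upper bound. Protecting the fractions $\lambda$ and $\mu$ of income in groups of two and three means that multiplying income by $\lambda$ doubles the shortfall, and multiplying it by $\mu$ triples it. Multiplying income by $\mu^{2}/\lambda^{3}$ therefore multiplies the shortfall by $9/8$. Being monotone, the shortfall must stay within a factor $9/8$ of some power function. With $\lambda^{8}/\mu^{5}$ the factor drops to $256/243$, and counting shows that it can be brought as close to one as we please. The shortfall is thus a power function, and the link between $\lambda$ and $\mu$ comes out as a consequence.

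Both ingredients are old. The count is Dirichlet's pigeonhole argument, which also opens a standard proof of Kronecker's theorem (Hardy and Wright 1979, chapters 11 and 23). Measuring an interval by copies of a small one is the method of standard sequences in measurement theory (H\"older 1901, Krantz et al.\ 1971, chapter 2). Our contribution is to apply them directly to the graph of the unknown function. The effort that would have gone into the density theorem alone then solves the functional equations outright.

Section 2 recalls the framework. Section 3 reduces protected income to an equation. Section 4 contains the counting argument and characterizes the Kolm-Atkinson class. Sections 5 and 6 obtain the other two classes from the same argument, and section 7 concludes. No result of FZ, or of the other works cited, is used in the proofs.

\section{Setting and definitions}

Incomes lie in $[\underline{y},+\infty)$, where $\underline{y}=0$ except in section 6. Social welfare is
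\[
W(y_{1},\dots,y_{n})=\sum_{i=1}^{n}f(y_{i}).
\]
As in FZ, $f$ is strictly increasing and its range is an interval of the extended real line. It is therefore continuous, and it is finite except possibly for $f(\underline{y})=-\infty$. Neither concavity nor differentiability is assumed.

Take a group of $k\geq2$ individuals who all have income $y>\underline{y}$, and follow FZ in calling the first of them Ana.

\medskip
\textbf{Protected income:} Ana's protected income in a group of size $k$ is
\[
Y_{k}(y)=\inf\left\{ y_{1}\mid f(y_{1})+\dots+f(y_{k})=kf(y)\text{ for some }y_{2},\dots,y_{k}\right\} .
\]
Thus $Y_{2}$ and $Y_{3}$ are the functions that FZ denote by $\ddot{Y}$ and $\dddot{Y}$. The loss $y-Y_{k}(y)$ is the \emph{collateral damage}. These notions are unchanged by a positive affine transform of $f$.

\medskip
\textbf{Shortfall:} Let $M=\sup f$. When $M$ is finite, the shortfall at income $y$ is
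\[
u(y)=M-f(y).
\]
The function $u$ is positive, continuous and strictly decreasing.

\section{An equation for protected income}

The most that the other members of the group can do is to bring their own shortfalls close to zero. In the limit, Ana bears the shortfall of the whole group.

\begin{prop}\label{eqn}
Let $k\geq2$ and $y>\underline{y}$. If $M=+\infty$, then $Y_{k}(y)=\underline{y}$. If $M$ is finite, then for every $z>\underline{y}$,
\[
Y_{k}(y)=z\quad\Longleftrightarrow\quad u(z)=k\,u(y).
\]
\end{prop}

\begin{proof}
Only incomes $y_{1}\leq y$ with $f(y_{1})$ finite matter for the infimum. Given such a $y_{1}$, the others must together contribute $kf(y)-f(y_{1})$, which is at least $(k-1)f(y)$. Since $f<M$ and $f$ takes every value in $[f(y),M)$, they can do so if and only if
\[
kf(y)-f(y_{1})<(k-1)M.
\]
This always holds if $M=+\infty$. Otherwise it reads $u(y_{1})<k\,u(y)$, which is true at $y_{1}=y$. As $u$ is continuous and strictly decreasing, the infimum of these $y_{1}$ is the solution $z>\underline{y}$ of $u(z)=k\,u(y)$ when there is one, and is $\underline{y}$ when there is none.
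\end{proof}

\section{Protecting a fixed fraction}

Consider the Kolm-Atkinson function $f(y)=y^{1-\eta}/(1-\eta)$ with $\eta>1$. Its shortfall is proportional to $y^{1-\eta}$, so Prop.\ \ref{eqn} gives
\begin{equation}\label{KAformula}
Y_{k}(y)=k^{\frac{1}{1-\eta}}\,y.
\end{equation}
To go in the other direction, we need to show that the graph of the shortfall is a straight line on logarithmic axes. The next proposition does this, and it will serve for all three classes.

\begin{prop}\label{key}
Let $I$ be $\mathbb{R}$ or an interval $(x_{0},+\infty)$, and let $g:I\to\mathbb{R}$ be increasing. Suppose that, for some $a,b>0$ and all $x\in I$,
\[
g(x+a)=g(x)+\ln2\qquad\text{and}\qquad g(x+b)=g(x)+\ln3.
\]
Then $g$ is affine, with slope $\alpha=(\ln2)/a=(\ln3)/b$.
\end{prop}

\begin{proof}
For integers $m,n\geq0$, shifting $x$ by $ma+nb$ raises $g$ by $\ln(2^{m}3^{n})$. Fix an integer $N\geq1$. For $0\leq m,n\leq N$, these $(N+1)^{2}$ rises are distinct, by unique factorization, and lie in $[0,N\ln6]$. Hence two of them, $S<T$, differ by $\varepsilon=T-S\leq(\ln6)/N$. Let $s$ and $t$ be the corresponding shifts. Then $d=t-s$ is positive because $g$ is increasing, and
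\[
g(x+d)=g(x+t)-S=g(x)+\varepsilon\qquad\text{for all }x\in I.
\]

Now take any $x\in I$ and $h>0$, and let $j=\lfloor h/d\rfloor$. Since $jd\leq h<(j+1)d$, the rise $g(x+h)-g(x)$ lies between $j\varepsilon$ and $(j+1)\varepsilon$. So does $h\varepsilon/d$. Therefore
\[
\left|\frac{g(x+h)-g(x)}{h}-\frac{\varepsilon}{d}\right|\leq\frac{\varepsilon}{h}\leq\frac{\ln6}{Nh}.
\]
The ratio $\varepsilon/d$ depends on $N$, but not on $x$ or $h$. All chords of $g$ thus have the same slope, namely $\lim_{N\to\infty}\varepsilon/d$. Taking $h=a$ and $h=b$ gives its value.
\end{proof}

The only arithmetic fact used is that the integers $2^{m}3^{n}$ are distinct, and it cannot be dispensed with. If $3$ were replaced by $4$, the increasing function $g(x)=x\ln2+\frac{1}{10}\sin2\pi x$ would be a counterexample, with $a=1$ and $b=2$.

The first characterization now follows by taking logarithms.

\begin{prop}\label{KA}
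There exist $\lambda,\mu\in(0,1)$ such that $Y_{2}(y)=\lambda y$ and $Y_{3}(y)=\mu y$ for all $y>0$ if and only if $f$ is a positive affine transform of $y^{1-\eta}/(1-\eta)$ for some $\eta>1$. In that case $\lambda=2^{\frac{1}{1-\eta}}$ and $\mu=3^{\frac{1}{1-\eta}}$.
\end{prop}

\begin{proof}
Formula \eqref{KAformula} gives the ``if'' part and the values of $\lambda$ and $\mu$. Conversely, suppose that the requirement holds. By Prop.\ \ref{eqn}, $M$ is finite, $u(\lambda y)=2u(y)$ and $u(\mu y)=3u(y)$. Prop.\ \ref{key} then applies to $g(x)=-\ln u(e^{x})$ on $\mathbb{R}$, with $a=-\ln\lambda$ and $b=-\ln\mu$. Hence $f(y)=M-Cy^{-\alpha}$ for some $C,\alpha>0$, and we set $\eta=1+\alpha$.
\end{proof}

\section{Fixed collateral damage}

For the Kolm-Pollak function $f(y)=-e^{-\alpha y}$ with $\alpha>0$, the shortfall is $e^{-\alpha y}$, and Prop.\ \ref{eqn} gives
\begin{equation}\label{KPformula}
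Y_{k}(y)=y-\frac{\ln k}{\alpha}\qquad\text{for }y>\frac{\ln k}{\alpha}.
\end{equation}
A fixed loss can only be required of incomes large enough to bear it, so the equations for $u$ now hold on a half-line. Prop.\ \ref{key} covers this case as it stands.

\begin{prop}\label{KP}
There exist $\Omega>\Delta>0$ such that $Y_{2}(y)=y-\Delta$ and $Y_{3}(y)=y-\Omega$ for all $y>\Omega$ if and only if $f$ is a positive affine transform of $-e^{-\alpha y}$ for some $\alpha>0$. In that case $\Delta=(\ln2)/\alpha$ and $\Omega=(\ln3)/\alpha$.
\end{prop}

\begin{proof}
Formula \eqref{KPformula} gives the ``if'' part and the values of $\Delta$ and $\Omega$. Conversely, by Prop.\ \ref{eqn}, the requirement implies that $M$ is finite and that $u(y-\Delta)=2u(y)$ and $u(y-\Omega)=3u(y)$ for $y>\Omega$. Prop.\ \ref{key} applies to $g=-\ln u$ on $(\Omega,+\infty)$, with $a=\Delta$ and $b=\Omega$. Hence $u(y)=Ce^{-\alpha y}$ for $y>\Omega$, where $C>0$ and $\alpha\Omega=\ln3$. For $0<y\leq\Omega$ we also have $u(y)=3u(y+\Omega)=Ce^{-\alpha y}$, and the value at $0$ follows by continuity.
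\end{proof}

FZ state this characterization above a minimum level of income. The last line of the proof shows that the qualification can be dropped.

\section{Progressive protection}

The third class has a baseline income $c>0$ and is defined on $[c,+\infty)$ by
\[
f_{\gamma,c}(y)=\frac{\left(\ln\frac{y}{c}\right)^{1-\gamma}}{1-\gamma},\qquad\gamma>1.
\]
Its shortfall is proportional to $(\ln\frac{y}{c})^{1-\gamma}$, so Prop.\ \ref{eqn} gives, for $y>c$,
\begin{equation}\label{CPIEformula}
Y_{k}(y)=y^{\beta_{k}}c^{1-\beta_{k}},\qquad\text{where }\beta_{k}=k^{\frac{1}{1-\gamma}}.
\end{equation}
In the converse direction, we assume only that $f$ is defined from some income $\underline{y}\leq c$ onward.\footnote{The conclusion gives $f(c)=-\infty$, so that in fact $\underline{y}=c$. One may prefer to keep all nonnegative incomes and allow $f=-\infty$ on an initial segment. Such incomes never occur in an allocation with finite welfare, so this case is covered by taking $\underline{y}$ to be the end of the segment.}

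\begin{prop}\label{CPIE}
Let $c>0$ and $0\leq\underline{y}\leq c$. There exist $\beta_{2},\beta_{3}\in(0,1)$ such that $Y_{k}(y)=y^{\beta_{k}}c^{1-\beta_{k}}$ for $k=2,3$ and all $y>c$ if and only if $f$ is, on $(c,+\infty)$, a positive affine transform of $f_{\gamma,c}$ for some $\gamma>1$. In that case $\beta_{2}=2^{\frac{1}{1-\gamma}}$ and $\beta_{3}=3^{\frac{1}{1-\gamma}}$.
\end{prop}

\begin{proof}
Formula \eqref{CPIEformula} gives the ``if'' part and the values of $\beta_{2}$ and $\beta_{3}$. Conversely, write $y=ce^{z}$ with $z>0$. By Prop.\ \ref{eqn}, the requirement implies that $M$ is finite and that $u(ce^{\beta_{k}z})=k\,u(ce^{z})$ for $k=2,3$. Prop.\ \ref{key} applies to $g(x)=-\ln u(c\exp(e^{x}))$ on $\mathbb{R}$, with $a=-\ln\beta_{2}$ and $b=-\ln\beta_{3}$. Hence $f(y)=M-C(\ln\frac{y}{c})^{-\alpha}$ for some $C,\alpha>0$, and we set $\gamma=1+\alpha$.
\end{proof}

\section{Conclusions}

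The three characterizations of FZ are one fact read on three scales of income: $\ln y$, $y$ and $\ln\ln(y/c)$. If collateral damage on the relevant scale is constant in groups of two and of three, the logarithm of the shortfall is affine on that scale. The reason is that the integers $2^{m}3^{n}$ are too numerous for their ratios to stay away from one, and a monotone function that rises in equal steps stays within one step of a line. There is no need to describe the solutions of either requirement alone, to match their trends, or to pass through a dense set of incomes.

\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

Atkinson, A. B. (1970). On the measurement of inequality. \emph{Journal of Economic Theory}, 2, 244--263.

Fleurbaey, M., \& Zambrano, E. (2024). Protected income and inequality aversion. arXiv:2408.04814.

Hardy, G. H., \& Wright, E. M. (1979). \emph{An Introduction to the Theory of Numbers}, 5th edition. Oxford University Press.

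H\"older, O. (1901). Die Axiome der Quantit\"at und die Lehre vom Mass. \emph{Berichte \"uber die Verhandlungen der K\"oniglich S\"achsischen Gesellschaft der Wissenschaften zu Leipzig, Mathematisch-Physische Classe}, 53, 1--64.

Kolm, S.-C. (1976). Unequal inequalities. I. \emph{Journal of Economic Theory}, 12(3), 416--442.

Krantz, D. H., Luce, R. D., Suppes, P., \& Tversky, A. (1971). \emph{Foundations of Measurement}, vol.\ 1. Academic Press.

Matkowski, J. (1995). On a system of simultaneous iterative functional equations. \emph{Annales Mathematicae Silesianae}, 123--135.

Matkowski, J. (2008). Iteration groups, commuting functions and simultaneous systems of linear functional equations. \emph{Opuscula Mathematica}, 28(4).

Popoviciu, T. (1936). Remarques sur la d\'efinition fonctionnelle d'un polyn\^ome d'une variable r\'eelle. \emph{Mathematica}, 12, 5--12.

Tossavainen, T., \& Haukkanen, P. (2007). The Schr\"oder equation and some elementary functions. \emph{International Journal of Mathematical Analysis}, 1(3), 101--106.

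\end{document}
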